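\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{ex}[defin]{Example}
\theoremstyle{plain}
\newtheorem{thm}[defin]{Theorem}
\newtheorem{prop}[defin]{Proposition}
\newtheorem{lem}[defin]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem*{mind}{Reminder}
\newtheorem*{caut}{Caution}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Ob}{\overline{\mathcal{O}}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\sred}{/\!\!/\!\!/}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}

\title[Symplectic resolutions with small singular locus]{On the existence of symplectic resolutions when the singular locus is small}
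\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a symplectic reduction, or a birational contraction of a projective symplectic manifold, with $3\dim X_{sing}\le \dim X-4$. We prove that every projective symplectic resolution of $X$ is locally the product of $T^*\PP^e$ and a smooth factor. The bound is sharp in every dimension. The examples showing this are higher-dimensional versions of the fourfold studied by Fu, Namikawa and Becker.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a complex symplectic variety of dimension $2n$, for instance a symplectic reduction $V\sred G$. We ask when $X$ has a symplectic resolution. All resolutions in this paper are projective.

Becker \cite{Bec} answered this for the doubles of the coregular representations of $Sl_2$, and two of her examples are our starting point. The first is the case $e=3$ of
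$$\Ob_e:=\{A\in\mathfrak{sl}_{e+1}\mid \rk A\le 1\},$$
which is resolved by $T^*\PP^e$ and underlies the Mukai flop. The second is the fourfold of Fu and Namikawa \cite{FN}, which has a resolution containing two planes that meet in a point. We show that the first example is the only possible pattern until the singular locus is large enough to allow the second.

The known results of this kind concern isolated singularities. For $n\ge2$, an isolated singularity with a symplectic resolution is $\Ob_n$. This was stated by Cho, Miyaoka and Shepherd-Barron \cite{CMS}. It was proved by Wierzba and Wi\'sniewski \cite{WW} for $n=2$, by Brion and Fu \cite{BF} for cones of weight one, and recently in general by D.~Li and Y.~Li \cite{LL}. For a non-isolated singularity such results describe the general points of $X_{sing}$, but not the special ones.

\begin{defin}
A \emph{cone} is an affine symplectic variety whose coordinate ring is graded by the non-negative integers, with $\C$ in degree $0$, such that the symplectic form has weight $2$. A symplectic variety is \emph{of weight two} if each of its analytic germs is isomorphic to the germ of a cone at its vertex.
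\end{defin}

\begin{thm}\label{main}
Let $X$ be a symplectic variety of weight two and dimension $2n$ with
\begin{equation}\label{bound}
3\dim X_{sing}\le \dim X-4 .
\end{equation}
Then near every singular point, any symplectic resolution of $X$ is analytically isomorphic to
$$T^*\PP^e\times\C^{2n-2e}\longrightarrow \Ob_e\times\C^{2n-2e}$$
for some $e\ge2$. In particular, if $X_{sing}$ is not smooth, then $X$ has no symplectic resolution.
\end{thm}

We verify the weight condition in the two main situations. The first is that of symplectic reductions, for arbitrary groups and representations.

\begin{thm}\label{red}
Let $V$ be a symplectic representation of a reductive group $G$, and let $X$ be the normalization of an irreducible component of $V\sred G$. Assume that the reduced Poisson structure makes $X$ a singular symplectic variety satisfying \eqref{bound}. Then $X$ has a symplectic resolution if and only if $X\cong\Ob_e\times\C^{2m}$ for some $e$ and $m$.
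\end{thm}

The second is that of projective symplectic manifolds. No assumption on the deformation type is needed.

\begin{thm}\label{proj}
Let $Y\to X$ be a birational morphism from a projective symplectic manifold onto a normal projective variety. If the exceptional locus has codimension at least $(\dim Y+2)/3$, then the morphism has the local form of Theorem \ref{main}. In particular the exceptional locus is a disjoint union of bundles of projective spaces over smooth symplectic manifolds.
\end{thm}

The inequality resembles the one in Hartshorne's conjecture on complete intersections, and it cannot be relaxed. Whenever $0<s<n$ and $\dim X_{sing}=2s$ violates \eqref{bound}, Example \ref{theta} gives a resolvable symplectic reduction with these dimensions whose singular locus is singular.

\begin{caut}
Every symplectic singularity is conical of some positive weight by Xu and Zhuang \cite{XZ}, and is a hyperk\"ahler cone by Odaka \cite{Oda}. Isolated ones are of weight two \cite{LL}. We do not prove that every symplectic variety is of weight two, so in Theorem \ref{main} this is a hypothesis.
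\end{caut}

In section 2 we reduce everything to a statement on cones. Section 3 studies the rational curves through a general point of the source of the $\C^*$--action. In section 4 we treat Picard number one by showing that the source is a projective space and that the weight one part of its normal bundle splits. Section 5 excludes higher Picard number.

The use of the source goes back to \cite{BF,LL}, and the idea of flopping one exceptional locus in order to exclude a second one to \cite{CMS,WW}. We also borrow from the theory of minimal rational tangents \cite{Hwa,Keb}. The comparison of large projective spaces in section 4 is in the spirit of Barth's theorem and of \cite{Sat}.

\section{Symplectic cones}

We first collect what we need from the general theory.

\begin{mind}
By Kaledin \cite{Kal}, a symplectic variety has finitely many symplectic leaves. They are the components of the strata defined by the iterated singular loci, and the singularity is constant along each leaf. A symplectic resolution is semismall and its fibres are isotropic. On the preimage of a leaf, the symplectic form is pulled back from the leaf.

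Let $Y\to X$ be a small symplectic resolution of a cone and $M$ a line bundle on $Y$. By \cite{BCHM}, finitely many flops of $M$--negative extremal rays make $M$ semiample. The $\C^*$--action lifts to all models in this process, and the flopped varieties are again smooth by Namikawa \cite[Corollary 31]{Nam}.
\end{mind}

Call a point of $X$ a \emph{Mukai point} if it is smooth or its germ is that of $\Ob_e\times\C^{2n-2e}$ with $e\ge2$. In the second case the local class group is $\mathbb Z$, so any symplectic resolution $Y$ has the local form of Theorem \ref{main}. The exceptional locus then has codimension $e$ and is a bundle with fibres $P\cong\PP^e$. The filtration $TP\subset TP^\perp\subset TY|_P$ has the quotients
\begin{equation}\label{std}
TP,\qquad \OO^{2n-2e},\qquad T^*P .
\end{equation}

\begin{prop}\label{weight}
The varieties $X$ in Theorems \ref{red} and \ref{proj} are of weight two.
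\end{prop}

\begin{proof}
By the symplectic slice theorem \cite{Los}, every germ of $V\sred G$ is the germ at the origin of another linear reduction $V'\sred G'$. The scaling of $V'$ lifts to its normalized components and gives the form weight $2$.

Let $X$ be projective with a symplectic resolution. By Namikawa and Odaka \cite[Theorem 1.1 and its proof]{NO}, each germ of $X$ is isomorphic to the germ of its metric tangent cone in the sense of \cite{DS}. This is an affine symplectic variety with a hyperk\"ahler cone metric on its regular part. Dilation grades its coordinate ring by non-negative real numbers and gives the form weight $2$. We have to show that the degrees are integers.

The Reeb fields of the three complex structures are unit Killing fields on the regular part of the link, and they span $\mathfrak{su}_2$. For a point $p$ of the link, let $\delta(p)\le\infty$ be maximal such that $\exp(\xi)p$ is defined for all $|\xi|<\delta(p)$. If $\delta(p)$ is finite, this $1$--Lipschitz map approaches the singular set at some boundary point of the ball. So the $\xi$ for which $\exp(\xi)p$ is $\varepsilon$--close to the singular set have measure at least $c\varepsilon^3$ for small $\varepsilon$, with a constant $c>0$.

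The tangent cone is a non-collapsed limit of Ricci-flat manifolds. By \cite{CN}, the $\varepsilon$--neighbourhood of the singular set in the link therefore has volume $o(\varepsilon^3)$. The flows preserve volume, so Fubini's theorem gives $\delta(p)=\infty$ for almost all $p$. The orbit of such a point is complete, hence a quotient of $SU_2$. Thus the Reeb flow is the identity at time $2\pi$, and the degrees are integers.
\end{proof}

Sections 3 to 5 prove the following statement.

\begin{thm}\label{key}
Let $X$ be a singular cone which satisfies \eqref{bound} and has a symplectic resolution. If all points of $X\setminus\{0\}$ are Mukai points, then $X\cong\Ob_e\times\C^{2n-2e}$ for some $e\ge2$.
\end{thm}

\begin{proof}[Proof of Theorems \ref{main}, \ref{red} and \ref{proj}]
In Theorem \ref{main}, suppose that $X$ has a symplectic resolution and that some point is not a Mukai point. Choose one on a leaf of maximal dimension, and let $X_0=\operatorname{Spec}A$ be a cone with the same germ.

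We first transfer the resolution to $X_0$. It is small, so over the completion $\hat A$ it is the Proj of the reflexive powers of a reflexive module $\hat M$ of rank one. As $\hat A$ is Cohen--Macaulay and regular in codimension $3$, its regular locus has $H^1(\OO)=0$. Hence the Euler derivation lifts to $\hat M$. The generalized eigenvalues on the quotients $\hat M/\mathfrak m^j\hat M$ lie in one class modulo $\mathbb Z$, because $\hat M$ is indecomposable. So $\hat M$ is the completion of a graded module. The corresponding Proj over $X_0$ is smooth along the central fibre, hence everywhere. It is a small, and therefore symplectic, resolution.

If the Poisson bracket does not vanish at the vertex, there are functions $p,q$ of degree one with $\{p,q\}=1$, and their flows split off a factor $\C^2$. Thus $X_0=X'\times\C^{2m}$, where $X'$ is a cone whose vertex is a leaf. The cone $X'$ satisfies \eqref{bound}. It has the same class group as $X_0$, so it inherits the resolution. Its nonzero points lie on leaves of positive dimension. They are Mukai points by our maximal choice and by cancellation for analytic germs \cite{HM}. Now Theorem \ref{key} gives a contradiction. This proves Theorem \ref{main}.

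In Theorem \ref{red}, if $X$ has a symplectic resolution, then all its points are Mukai points by Proposition \ref{weight} and Theorem \ref{main}. So Theorem \ref{key} applies to the cone $X$ itself. The converse is clear. In Theorem \ref{proj}, Lemma \ref{ran}(2) below shows that an exceptional component of codimension $e$ has an image of codimension at least $2e$. So \eqref{bound} holds, and Theorem \ref{main} applies.
\end{proof}

\begin{ex}\label{theta}
Let $a\ge b\ge c\ge1$ with $a\geq 2$. Let $G=\{t\in(\C^*)^3\mid t_1t_2t_3=1\}$ act on $V=\C^a\oplus\C^b\oplus\C^c$ by scaling the summands, and put $X_{a,b,c}=(V\oplus V^*)\sred G$. This hypertoric variety has dimension $2(a+b+c-2)$. Any two of the three weights form a lattice basis, so a general GIT reduction is a symplectic resolution.

The closed orbits with nontrivial stabilizer are those supported in the double of one summand. Hence the singular locus is the union of $\Ob_{a-1}$, $\Ob_{b-1}$ and $\Ob_{c-1}$, and it is singular at the origin. Given $0<s<n$ with $3s\ge n-1$, we can take $a=s+1$ and $b+c=n+1-s$. So \eqref{bound} is sharp.

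For $(a,b,c)=(2,1,1)$, write $x_1,x_2,x',x''$ for the coordinates and $y_1,y_2,y',y''$ for their duals. The invariants are generated by the entries of the rank one matrix $(x_1,x_2,y'y'')^t(y_1,y_2,x'x'')$, whose last entry is the square of the trace of the upper left block. Up to a change of coordinates this is Becker's description \cite[section 5]{Bec} of the Fu--Namikawa fourfold.
\end{ex}

\section{Rational curves through the source}

We begin with two general lemmas. A rational curve $\gamma\colon\PP^1\to Y$ in a symplectic manifold of dimension $2n$ is \emph{standard} if
$$\gamma^*TY\cong\OO(2)\oplus\OO(1)^p\oplus\OO^{2n-2p-2}\oplus\OO(-1)^p\oplus\OO(-2).$$
Bundles on a rational curve are always understood on its normalization. The \emph{positive part} of such a bundle is the sum of its summands of positive degree. In a symplectic bundle the positive part is isotropic, and at each point the values of the global sections form its orthogonal complement.

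\begin{lem}\label{ran}
Let $Y\to\bar Y$ be a projective birational morphism from a symplectic manifold to a normal variety. Let $z$ be a point at which the exceptional locus has codimension $e$.
\begin{enumerate}
\item Every contracted rational curve $\gamma$ through $z$ has $h^0(\gamma^*TY(-1))\ge e+1$.
\item Every component of the family of contracted rational curves of minimal degree through $z$ sweeps out a variety of dimension at least $e$. All curves in this variety are numerically proportional.
\item If $\gamma$ is standard, then $\Hom(\PP^1,Y)$ is smooth at $\gamma$.
\end{enumerate}
\end{lem}

\begin{proof}
Contracted rational curves through $z$ exist by \cite{Kaw}. By Ran \cite[Corollary 5.1]{Ran}, every component of $\Hom(\PP^1,Y)$ through $\gamma$ has dimension at least $2n+1$. For a standard curve this number is $h^0(\gamma^*TY)$, which gives (3). Deformations of $\gamma$ stay in the exceptional locus, so those sending $0$ to $z$ have dimension at least $e+1$. This gives (1). Curves of minimal degree through $z$ do not break, so (2) follows from bend and break and \cite[II.4.21]{Kol}.
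\end{proof}

\begin{lem}\label{tango}
\begin{enumerate}
\item A subbundle of $\OO^r$ on $\PP^m$ is constant if $m\ge r$.
\item The Gauss map of an immersion of a connected projective manifold into a projective space is finite, unless the immersion is a linear embedding.
\end{enumerate}
\end{lem}

\begin{proof}
In (1), the Chern polynomials of the subbundle and of the quotient have product $1$ as polynomials, so both equal $1$. Part (2) is Zak's theorem, see \cite[\S7]{FL}.
\end{proof}

From now on $X$ is as in Theorem \ref{key}, $\pi\colon Y\to X$ is a symplectic resolution with form $\omega$, and $Z=\pi^{-1}(0)$. Put $\dim X_{sing}=2s$ and $k=n-s$. The exceptional locus has codimension at least $k$, and \eqref{bound} reads
\begin{equation}\label{ks}
k\ge 2s+2 .
\end{equation}

We use the Bia\l ynicki-Birula decomposition of $Y$. The \emph{source} $F$ is the fixed component whose attracting set $Y^\circ$, for $t\to0$, is open. Let $f=\dim F$, and let $\pr\colon Y^\circ\to F$ be the limit map. Since $\omega$ pairs the weights $w$ and $2-w$, we have
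$$TY|_F=TF\oplus N\oplus T^*F$$
with weights $0,1,2$, and $N$ is a symplectic bundle. The fibre $Y_x=\pr^{-1}(x)$ is equivariantly isomorphic to $N_x\oplus T_x^*F$. The element $-1\in\C^*$ acts as a symplectic involution $\iota$, whose fixed locus in $Y^\circ$ is $T^*F$.

Functions of weight $0$ Poisson commute. So $K=\pr^*T^*F$ is an isotropic subbundle of $TY^\circ$, with $K^\perp=\ker d\pr$. An equivariant bundle with a single weight along $F$ is a pull-back, so $K^\perp/K\cong\pr^*N$. Along $T^*F$ this is the normal bundle of $T^*F$ in $Y$.

The next observation is the even analogue of one by Roytenberg \cite{Roy}.

\begin{lem}\label{normal}
The variety $Y^\circ$ is determined by $F$ and the symplectic bundle $N$.
\end{lem}

\begin{proof}
Write $\pr_*\OO=\bigoplus\mathcal A_j$. Then $\mathcal A_1=N^*$, and $\mathcal A_2$ is an extension of $TF$ by $S^2N^*$. The Poisson action on $\mathcal A_1$ identifies this extension with the Atiyah algebra of the symplectic bundle $N^*$. Finally, $\pr_*\OO$ is the symmetric algebra of $\mathcal A_1\oplus\mathcal A_2$ with the two copies of $S^2N^*$ identified.
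\end{proof}

Fix an ample line bundle $L$ on $Y$ and a general point $x\in F$. The set $Z\cap T^*F$ is invariant and isotropic in $T^*F$. It has dimension at most $f$, and therefore
\begin{equation}\label{nocov}
Z\cap T_x^*F=\{x\}.
\end{equation}
Let $d$ be the minimal degree of a rational curve through $x$ in $Y$. Let $\KK$ be the space of rational curves of degree $d$ with a marked point mapping to $x$. By minimality it is projective, and $\C^*$ acts on it.

A fixed point of $\KK$ is either a curve in $F$ or the closure of an orbit $t\mapsto(tv,t^2\eta)$ in $Y_x$. In the second case $v\ne0$ by \eqref{nocov}, and we call the curve \emph{vertical}. For a vertical curve $R$ we denote by
$$V_R=V_R^0\oplus V_R^1\subset T_xF\oplus N_x$$
the fibre at $x$ of the positive part of $TY|_R$. The next proof shows that it has no component of weight $2$.

\begin{prop}\label{vert}
The tangent map $\tau\colon\KK\to\PP(T_xY)$ is a finite morphism. Let $R\in\KK$ be vertical, with direction $v$ and second fixed point $y$.
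\begin{enumerate}
\item $R$ is standard, $\KK$ is smooth at $R$, and $\tau$ is an immersion at $R$ with affine tangent space $V_R$.
\item The weights of $T_R\KK$ lie in $\{0,-1\}$. The curves $C$ with $\lim_{t\to\infty}tC=R$ form an affine space, which $\tau$ maps isomorphically onto $\PP(V_R^0\oplus\C v)\setminus\PP(V_R^0)$.
\item The only negative weight of $T_yY$ is $-1$, with multiplicity $1+\dim V_R^0$.
\end{enumerate}
\end{prop}

\begin{proof}
The curves not immersed at the marked point form a closed invariant subset of $\KK$. It contains no vertical curve, and no curve in $F$ by Kebekus \cite[Theorem 3.3]{Keb}. So it is empty. Over a complete curve in $\KK$ the marked section is contracted by the evaluation map, so it has negative self-intersection. Hence $\tau$ is finite.

Split $TY|_R$ equivariantly into line bundles. Say that a summand has type $(w,m)$ if it has weight $w$ at $x$ and degree $m$. Its weight at $y$ is then $w-m$. As $x$ is general, generic smoothness for the family of vertical curves shows that the invariant sections span $T_xF$. So $w=0$ implies $m\ge0$. By duality, $w=2$ implies $m\le0$.

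A summand contributes the weights $w-1,\dots,w-m$ to $H^0(TY|_R(-x))$, and only weights $\ge w$ to $H^1(TY|_R(-x))$. Thus all deformations have weight $\le0$ and all obstructions have weight $\ge1$. An equivariant obstruction map must vanish, so $\KK$ is smooth at $R$.

The kernel of $d\tau$ at $R$ is $H^0(TY|_R(-2x))/H^0(T_R(-2x))$, and its weights are negative. An eigenvector in it would be tangent to an orbit closure in $\KK$. The image of this orbit closure is a line joining $[v]$ to $\PP(T_xF)$, on which $\C^*$ acts faithfully. So the normalized orbit closure maps isomorphically onto the line, a contradiction. Hence $h^0(TY|_R(-2))=1$, and $R$ is standard. Its positive summands are the tangent bundle and summands of types $(0,1)$ and $(1,1)$. The remaining assertions follow by equivariance.
\end{proof}

The fibres of $\pi$ over $X\setminus\{0\}$ produce linear spaces in $\KK$.

\begin{lem}\label{limit}
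Let $P$ be a positive-dimensional fibre over $X\setminus\{0\}$ whose lines have degree $d$, and let $z\in P\cap Y_x$. Then $A=\lim_{t\to0}t\cdot T_zP$ has the form $A^0\oplus A^1$ with $A^0=d\pr(T_zP)$ and $A^1\subset N_x$. Moreover, $\KK$ contains a subvariety which $\tau$ maps isomorphically onto $\PP(A)$, and which contains the limit of every line of $P$ through $z$.
\end{lem}

\begin{proof}
The lines of $tP$ through $tz$ form a subvariety of the space of pointed stable maps. Its limit cycle lies in $\KK$ and is pushed forward by $\tau$ to $\PP(A)$. As $\tau$ is finite, the cycle maps isomorphically onto $\PP(A)$. No fixed point of $\KK$ has a direction of weight $2$, so $A$ has the stated form.
\end{proof}

We denote this subvariety of $\KK$ by $\PP(A)$ as well.

\section{Resolutions of Picard number one}

In this section we prove Theorem \ref{key} assuming that $\Pic Y$ has rank one. The group $\Pic Y$ is an extension of $\Pic F$ by the free group on the divisors in $Y\setminus Y^\circ$. So there are two possibilities. Either $F$ is a point and $Y\setminus Y^\circ$ is a prime divisor generating $\Pic Y$, or $F$ has Picard number one and $Y\setminus Y^\circ$ has codimension at least $2$.

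\subsection{The source has positive dimension}

\begin{prop}
The sources of $Y$ and of its flop $Y'$ are not both points.
\end{prop}

\begin{proof}
Let $F=\{x\}$, and identify $Y^\circ$ with $T_xY$. All members of $\KK$ are closures of lines through the origin, and $\tau$ embeds $\KK$ as a smooth subvariety. Let $\mathcal C$ be a component of $\KK$. Under $\omega$, its dual variety is the union of the spaces $\PP(V_R^\perp)$. By Lemma \ref{ran}(3), each $V_R^\perp$ lies in the tangent cone of the exceptional locus. So $\mathcal C$ has dual defect $\delta\ge k-1$, and it contains a linear space $\PP(A)$ of dimension $\delta$.

For $R\in\PP(A)$ we have $A\subset V_R\subset A^\perp$, and $\dim A^\perp/A\le2s<\delta$. By Lemma \ref{tango}, $V_R$ is constant along $\PP(A)$, and $\mathcal C$ is a linear space $\PP(V)$ with $\dim V\ge k\ge2$.

By Proposition \ref{vert}, the end points $y$ of the curves $R\in\mathcal C$ lie in a fixed component $F_1$ with exactly one negative weight. Comparing dimensions shows that they fill $F_1$. The closure of the attracting set of $F_1$ is the divisor $D=Y\setminus Y^\circ$. Near $y$ it has an equation $u$ of weight $-1$, and the functions on it have non-negative weights.

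We claim that for $v\in V$ the linear function $h=\omega(v,\cdot)$ vanishes along $D$. Suppose it had a pole of order $m\ge1$. Then $u^mh|_D$ would be nonzero of weight $1-m$. So $m=1$ and $uh$ is nonzero at a general point $y\in F_1$, although $h$ vanishes on $R$. Thus $h$ is regular. As $h|_D$ has weight one, it is determined by the values of $dh$ on the vectors of weight one along $F_1$. Such a vector is the value at $y$ of a section $\phi$ of $TY|_R$. The function $dh(\phi)$ is constant on $R$, and it equals $\omega(v,\phi(x))=0$. This proves the claim.

Suppose the source of $Y'$ is also a point, with boundary divisor $D'$. Then $D$ and $D'$ are opposite generators of the class group, so $D+D'$ is the divisor of a function $g$ of positive weight. Each $h/g$ is regular on the open cell $Y'\setminus D'$ and has weight $\le0$, so it is constant. This contradicts $\dim V\ge2$.
\end{proof}

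Replacing $Y$ by $Y'$ if necessary, we assume $f>0$. Then $Y\setminus Y^\circ$ contains no divisor, so $V_R^0\neq0$ for every vertical curve $R$ by Proposition \ref{vert}(3). Hence $\KK$ contains curves lying in $F$. They are free in $F$ and form a smooth variety $\KK_F$. All its components have the same dimension $p=-K_F\cdot C-2$, where $C$ is any of these curves.

\subsection{The source is a projective space}

If $p=f-1$, then $F\cong\PP^f$ and $\KK_F$ is the space of lines through $x$, by \cite{CMS}. In this subsection we assume $p<f-1$ and derive a contradiction.

Let $\HH$ be a component of $\KK_F$, and let $\hat T\subset T_x^*F$ be the cone over the dual variety of $\tau(\HH)$. For general $C\in\HH$, the values at $x$ of the sections of $T^*F|_C$ form the conormal space of $\tau(\HH)$ at $\tau(C)$. Nonzero sections have no zeros, because all curves of $\HH$ are free. Passing to limits, we see that every $\xi\in\hat T\setminus\{0\}$ lies on a lift to $T^*F$ of some $C\in\HH$, and that every $C\in\HH$ has such a lift.

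By \eqref{nocov}, the fibre $P_\xi$ of $\pi$ through $\xi$ is a projective space of dimension $e\ge k$. Let $Q_\xi\cong\PP^a$ be the component of its $\iota$--fixed locus that contains $\xi$. It contains the lift, so its lines have degree at most $d$.

The limit of a line of $Q_\xi$ through $\xi$ passes through $x$, so it belongs to $\KK$. It is pointwise fixed by $\iota$, hence not vertical, and so it lies in $F$. Therefore the lines of $P_\xi$ have degree $d$, we have $Q_\xi\subset T^*F$, and the lines of $Q_\xi$ through $\xi$ project to members of $\HH$. In particular $Q_\xi\to F$ is finite.

Put $\sigma=e-a$, $s_0=f-a$ and $s_1=n-e-s_0$. These numbers do not depend on $\xi$. The $\iota$--odd part of \eqref{std} gives
\begin{equation}\label{Nsplit}
N|_C\cong\OO(1)^\sigma\oplus\OO^{2s_1}\oplus\OO(-1)^\sigma\qquad\text{for all }C\in\HH .
\end{equation}
Let $W_C\subset N_x$ be the fibre of the positive part. It is the odd part of $T_\xi P_\xi$, so it is the same for all $C$ that lift through a given $\xi$. Finally put $\beta=p+1-a$. We have
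\begin{equation}\label{num}
s_0+s_1\le s,\qquad a+\sigma\ge 2s+2,\qquad 0\le\beta\le s_0-1 .
\end{equation}

\begin{prop}\label{beta}
We have $\beta=0$.
\end{prop}

\begin{proof}
\emph{First case: $a\ge2s_0+1$.} Let $T$ be a resolution of $\PP(\hat T)$. Modulo $\C^*$, the spaces $Q_\xi$ form a $\PP^a$--bundle $U\to T$. It carries a map $\varphi\colon U\to F$ which contracts the section $\xi\mapsto\xi$ to $x$. The image of $\varphi$ is the locus swept out by $\HH$, of dimension $a+\beta$. The class $\zeta=\varphi^*c_1(L)/d$ restricts to the hyperplane class on the fibres. We claim that
\begin{equation}\label{barth}
\varphi^*H^{2j}(F,\mathbb Q)=\mathbb Q\,\zeta^j\qquad\text{for } j\le a-s_0 .
\end{equation}
Fix a fibre $Q$. It suffices to show that a class $\theta$ vanishing on $Q$ vanishes on $U$. Take a component $S$ of $U\times_FQ$ containing the product of the section with the marked point of $Q$. It is finite over its image in $U$ and dominates $T$. Since $F$ is smooth, its relative dimension $r$ over $T$ is at least $2a-f=a-s_0$. Write $\varphi^*\theta=\sum_{i\le j}\theta_i\zeta^i$ with $\theta_i\in H^*(T,\mathbb Q)$. This class vanishes on $S$. If $i$ is maximal with $\theta_i\ne0$, multiplying by $\zeta^{r-i}$ and pushing forward from $S$ to $T$ gives $\theta_i=0$. This proves \eqref{barth}.

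So $\varphi^*\ch(TF)=\alpha(\zeta)=\sum\alpha_j\zeta^j/j!$ with rational numbers $\alpha_j$, up to complex degree $a-s_0$. Write $\ch(T_{U/T})+1=\ch(\mathcal E)\exp(\zeta)$ for a $\mathbb Q$--twisted bundle $\mathcal E$ on $T$. Let $u\in H^2(T)$ be the class of the line bundle given by the character of $\omega$. Computing the equivariant tangent bundle of $T^*F$ in two ways, the second time by the $\iota$--even part of \eqref{std}, we obtain
$$\alpha(\zeta)+\exp(u)\alpha(-\zeta)\equiv\ch(\mathcal E)\exp(\zeta)+\ch(\mathcal E^*)\exp(u-\zeta)\pmod{H^*(T)}$$
up to degree $a-s_0$. The coefficients of $\zeta$ and $\zeta^2$ give
\begin{align*}
\alpha_1(1-\exp u)&=\ch(\mathcal E)-\ch(\mathcal E^*)\exp u,\\
\alpha_2(1+\exp u)&=\ch(\mathcal E)+\ch(\mathcal E^*)\exp u
\end{align*}
up to degree $a-s_0-2$, which is at least $\beta$. In degree zero we find $\alpha_2=a+1$, while $\alpha_1=p+2=a+1+\beta$. Moreover $\alpha_1^2-\alpha_2$ is twice the value of $c_2(F)$ on a plane in $Q$, so $\beta$ is even. Adding the two equations yields
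$$c(\mathcal E)^{-1}=(1+u)^{\beta/2}\qquad\text{up to degree }\beta .$$
The part of degree $\beta$ on the left is the push-forward of $\zeta^{a+\beta}$. It is nonzero, since $\zeta^{a+\beta}$ is a positive multiple of the class of a general fibre of $U\to\varphi(U)$, which is finite over its image in $T$. On the right, the part of degree $\beta$ vanishes unless $\beta=0$.

\emph{Second case: $a\le2s_0$.} Then $\sigma>2s_1$ by \eqref{num}. By Lemma \ref{limit}, the space $\KK$ contains $\PP(A^0\oplus W_C)$ for each $\xi$. So it has dimension at least $p+\sigma$ along $\HH$. By \eqref{Nsplit} this is the dimension of its tangent spaces there. The same holds for every component of $\KK_F$. Hence $\KK$ is smooth at all fixed points, and so it is smooth.

The component of $\KK$ containing $\HH$ has exactly two fixed components: $\HH$, and a manifold $\VV$ of vertical curves. Their normal weights are $1$ and $-1$. So the space of nontrivial orbits is the bundle $\PP(W)\to\HH$ with fibres $\PP(W_C)$, and it is also a bundle of projective spaces $\PP_R$ over $\VV$. By Proposition \ref{vert}, each $\PP_R$ maps onto a subvariety of $\HH$ which $\tau$ embeds linearly. The tautological map $\PP(W)\to\PP(N_x)$ is the projection to $\VV$ followed by the immersion $\tau|_\VV$.

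For $\kappa\in T_C\HH$ let $\phi_\kappa\colon W_C\to N_x/W_C$ be the derivative of $C\mapsto W_C$. It takes values in $W_C^\perp/W_C$, because the affine tangent spaces of $\tau(\VV)$ are isotropic. As $\sigma>2s_1$, it has a nonzero kernel. Since $\tau|_\VV$ is an immersion, this means that \emph{every $\kappa$ is tangent to some $\PP_R$ through $C$}.

If $a\ge2$, each $\PP_R$ through $C$ contains the $(a-1)$--dimensional family of curves lifting through the same $\xi$ as $C$, and $W$ is constant on this family. A morphism from a projective space that contracts a curve is constant. So $W$ is constant on $\PP_R$. Hence all $\phi_\kappa$ vanish, $W$ is constant on $\HH$, and $\HH=\PP_R$.

If $a=1$, then $\sigma-1\ge2s\ge p$. By Lemma \ref{tango}(1), the subspace $T_C\PP_R\subset T_C\HH$ does not depend on the point of $\PP(W_C)$. Again $\HH=\PP_R$.

Thus $\tau$ embeds $\HH$ linearly. Then every curve of $\HH$ lifts through every $\xi\in\hat T$, and so $a=p+1$.
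\end{proof}

We next show that there are two components of $\KK_F$, and that a conic built from them has too few deformations.

\begin{prop}
The source $F$ is a projective space.
\end{prop}

\begin{proof}
We keep the assumption $p<f-1$. By Proposition \ref{beta}, $\HH=\PP(A^0)$ is linear and $\hat T$ is the annihilator of $A^0$. On each line through $\xi$, the bundle $TQ_\xi$ maps isomorphically onto the positive part of $TF$. So $Q_\xi\to F$ is an immersion. Its normal bundle is trivial on these lines, hence trivial \cite[I.3.2.1]{OSS}. Its deformations therefore give a local isomorphism $Q_\xi\times\Delta\to F$, where $\Delta$ is a polydisc of dimension $s_0>0$.

\emph{Step 1: two complementary branches} (compare \cite{Hwa}). If $\KK_F$ were connected, the images of the $Q_\xi$ would be the fibres of a rational map on $F$. A nonconstant rational function from the base pulls back to a function on $\Delta$. Its zero divisor would then miss a general fibre,  although $F$ has Picard number one. So there are two components $\HH_1,\HH_2$. We give their data the indices $1$ and $2$, and write $s_1^{(i)}$ for the two values of $s_1$. The numbers $a=p+1$ and $s_0$ are common to both.

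We have $\hat T_1\cap\hat T_2=0$, because the lines of $Q_\xi$ through $\xi$ form a connected family. Hence $2a\ge f$. Suppose $2a>f$. Then $Q_1\times_FQ_2$ contains a complete curve $\Gamma$ through the pair of marked points. Move $\Gamma\to Q_2$ by small projective transformations fixing the marked point. The resulting maps to $F$ lift to $Q_1\times\Delta$, and by compactness to $Q_1\times\{0\}$. So the two branches at $x$ coincide, which is absurd. Thus
$$a=s_0,\qquad T_x^*F=\hat T_1\oplus\hat T_2 .$$

\emph{Step 2: $W_1\cap W_2=0$.} The spaces $\PP(A_i^0\oplus W_i)$ are distinct irreducible components of $\KK$, by the dimension of the tangent spaces along $\HH_i$. A nonzero $v\in W_1\cap W_2$ gives a vertical curve $R_i\colon t\mapsto(tv,t^2\eta_i)$ in each of them. As $\KK$ is smooth at vertical curves, $\eta_1\ne\eta_2$.

The weight two part of $H^0(TY|_{R_i})$ is $\hat T_i$. By Lemma \ref{ran}(3) it integrates to an equivariant family of complete curves. By homogeneity these curves are
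$$t\mapsto(tv,\ t^2\eta_i+\xi),\qquad \xi\in\hat T_i .$$
Choose $\xi_i\in\hat T_i$ with $\eta_1+\xi_1=\eta_2+\xi_2$. They are not both zero. The two corresponding curves meet at $t=\pm1$. So they are lines in one fibre $P_{\xi_i}$ with two common points, and they coincide. This gives $\xi_1=\xi_2$, a contradiction.

\emph{Step 3: a conic.} Choose $C_i\in\HH_i$. Both curves are free in $F$, so $C_1\cup C_2$ has a smoothing in $F$ with smooth total space and free general fibre $C$. Let $D$ be a section of this family meeting $C_1$. The sections of $N(-D)$ on the total space restrict on $C_1\cup C_2$ to a space of dimension $h^0(N|_C(-1))$.

For such a section $\phi$, the restriction $\phi|_{C_1}$ is determined by its value at the node, and this value lies in $W_1\cap W_2^\perp$. Suppose it is zero. Since $C_1^2=-1$, the normal derivative of $\phi$ along $C_1$ is a section of $N|_{C_1}$. Hence the derivative of $\phi|_{C_2}$ at the node lies in $W_2\cap W_1^\perp$, and it determines $\phi|_{C_2}$.

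By Step 2, $W_1\cap W_2^\perp$ embeds as an isotropic subspace of $W_2^\perp/W_2$, and likewise with the indices exchanged. So $h^0(N|_C(-1))\le s_1^{(1)}+s_1^{(2)}$. Since $C$ is free and $-K_F\cdot C=2a+2=2s_0+2$, we obtain
$$h^0(TY|_C(-1))\le 2s_0+2+s_1^{(1)}+s_1^{(2)}\le2s+2\le k .$$
This contradicts Lemma \ref{ran}(1).
\end{proof}

\subsection{The bundle $N$ splits}

Now $F=\PP^f$. As $Y\setminus Y^\circ$ has codimension at least $2$, we may take for $L$ the extension of $\pr^*\OO(1)$. Then $d=1$. The coordinates of $\PP^f$ extend to invariant sections of $L$. Their common zero set is $Y\setminus Y^\circ$, because $L$ has nonzero weight on every other fixed component.

\begin{prop}
The bundle $N$ is a direct sum of line bundles of degrees $1$, $0$ and $-1$.
\end{prop}

\begin{proof}
We first give two sufficient conditions.

\emph{(a) Vertical curves.} Let $R\in\KK$ be vertical with end point $y$, and put $b=\dim V_R^0$ and $c=f-b$. The repelling set $S$ of $y$ is a vector space of dimension $b+1$ and weight $-1$. Since $L\cdot R=1$, the coordinates of $F$ restrict to linear forms on $S$. Along $R$ the rational map $S\dashrightarrow F$ has rank $b$, as $TS$ is spanned there by the tangent of $R$ and the summands of type $(0,1)$. So $S\setminus\{y\}\subset Y^\circ$, and $\PP(S)$ is a linear subspace $\PP^b$ of $F$.

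The equivariant bundle $TY|_S$ is isomorphic to $S\times T_yY$. It descends to
$$\OO(1)^{b+1}\oplus\OO^{m_0}\oplus\OO(-1)^{m_1}\oplus\OO(-2)^{m_0}\oplus\OO(-3)^{b+1}$$
on $\PP^b$, for some $m_0,m_1$. This bundle is also filtered with quotients $T^*F(-2)$, $N(-1)$ and $TF$. Hence in the Grothendieck group of $\PP^b$,
\begin{equation}\label{K1}
N=(m_0+1)\bigl(\OO(1)+\OO(-1)\bigr)-c\,\bigl(\OO(2)+\OO(-2)\bigr)+m_1 .
\end{equation}

\emph{If $c=0$, the proposition holds.} Indeed, $TS$ then surjects onto $TF$, with kernel spanned by the Euler field. This field is nowhere in $K$, because $\iota$ acts freely on $S\setminus\{y\}$. So it spans a subbundle $\OO(1)\subset N$. The symplectic reduction of $N$ by this subbundle is $(TS^\perp/TS)(1)=\OO(1)^{m_0}\oplus\OO^{m_1}\oplus\OO(-1)^{m_0}$, and the resulting extensions split.

\emph{(b) Fibres outside $Z$.} Let $P\cong\PP^e$ be a fibre over $X\setminus\{0\}$ which meets $Y^\circ$ and whose lines have degree one. Then $\pr|_P$ is a linear projection onto some $\PP^a\subset F$, with centre $P\setminus Y^\circ$. Put $g=f-a$, and lift $\PP^a$ to a linear subspace of $P\cap Y^\circ$. By \eqref{std}, in the Grothendieck group of $\PP^a$,
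\begin{equation}\label{K2}
N=(e-f)\bigl(\OO(1)+\OO(-1)\bigr)+2(n-e).
\end{equation}

\emph{If $g=0$, the proposition holds.} Indeed, $T\PP^a\oplus K$ is then a symplectic subbundle, so $N\cong(T\PP^a)^\perp/T\PP^a$. By \eqref{std} this has a filtration with the quotients $\OO(1)^{e-f}$, $\OO^{2n-2e}$ and $\OO(-1)^{e-f}$, which splits.

\emph{(c) One of the two conditions is met.} Let $\mathcal M$ be a component of $\Hom(\PP^1,Y)$ containing the lines of $F$. Suppose first that all its members lie in $Z$. Since $\dim\mathcal M\ge2n+1$ and $\dim Z\le n$, some component of $\KK$ has dimension at least $n-1$. If this component consists of lines in $F$, then $f=n$ and $N=0$. Otherwise it contains a vertical curve with $\dim V_R\ge n$. As $V_R^1$ is isotropic in $N_x$, we have $\dim V_R^1\le n-f$, and so $c=0$.

So suppose that a general member of $\mathcal M$ lies in a fibre $P$ as in (b). We may assume that it projects onto a general line $C$ through $x$. We choose $C$ so general that any irreducible component of $\KK$ containing $C$ contains all lines through $x$. Assume $g>0$.

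If $a=e$, then $P$ embeds in $F$. Its conormal bundle $\OO(-1)^g\subset K$ is then a subbundle of $TP^\perp/TP=\OO^{2n-2e}$. This contradicts Lemma \ref{tango}(1), as $e\ge2s$.

So $a<e$, and Lemma \ref{limit} gives $\PP(A^0\oplus A^1)\subset\KK$ containing $C$, with $\dim A^0=a$ and $\dim A^1=e-a>0$. For the vertical curves $R\in\PP(A^1)$ we have
$$A^0\subset V_R^0\subset T_xF,\qquad A^1\subset V_R^1\subset (A^1)^\perp\subset N_x .$$
In particular $b\ge a$. If $a\ge4$, we compare $\ch_2$ and $\ch_4$ in \eqref{K1} and \eqref{K2}:
$$m_0+1-4c=e-f=m_0+1-16c .$$
Hence $c=0$.

Finally let $a\le3$, so that $\dim\PP(A^1)\ge2s-2$. We have
$$\dim(A^1)^\perp/A^1=2(n-e-g)\le2s-2,\qquad \dim T_xF/A^0=g\le s .$$
By Lemma \ref{tango}(1), $V_R^1$ is constant along $\PP(A^1)$. So is $V_R^0$: this is trivial for $g=1$, and otherwise $g\le s\le2s-2$.

Let $\VV$ be the component of the variety of vertical curves containing $\PP(A^1)$. If $\dim A^1=1$, then $(A^1)^\perp=A^1$, so $\VV$ is a point. If $\dim A^1\ge2$, then $\VV$ is a linear space by Lemma \ref{tango}(2). The morphism $R\mapsto V_R^0$ on $\VV$ contracts a line, so it is constant. In both cases $V_R$ is constant on $\VV$. By Proposition \ref{vert}(2), $\tau$ maps the component of $\KK$ through $\VV$ into $\PP(V_R)$. This component contains $C$, hence all lines through $x$. Thus $V_R^0=T_xF$, and $c=0$.
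\end{proof}

Write $N=\OO(1)^\sigma\oplus\OO^{2m}\oplus\OO(-1)^\sigma$. Its symplectic form is unique up to automorphisms. Consider $T^*\PP(\C^{f+1}\oplus\C^\sigma)\times\C^{2m}$. Give the spaces $\C^{f+1}$, $\C^\sigma$, $\C^{2m}$ the weights $0,1,1$, and give the symplectic form weight $2$. This variety has the same pair $(F,N)$ as $Y$. By Lemma \ref{normal} the two open cells are isomorphic. Both have complements of codimension at least $2$. Taking global functions gives
$$X\cong\Ob_{f+\sigma}\times\C^{2m}.$$
This proves Theorem \ref{key} for Picard number one.

\section{Resolutions of higher Picard number}

It remains to show that $\Pic Y$ cannot have rank $\ge2$. Assume that it does.

We use the following remark twice. Suppose that a line bundle and its inverse both have sections which do not vanish at a given point over $0\in X$. Then the bundle is trivial. Indeed, the sections can be chosen homogeneous. Their product is a homogeneous function on $X$ that is nonzero at the vertex, hence constant. Note also that flops do not change spaces of sections.

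\begin{prop}
After replacing $Y$ by another symplectic resolution, there is an extremal contraction $\bar\pi\colon Y\to\bar Y$ with a positive-dimensional fibre $P\subset Z$ lying over a Mukai point of $\bar Y$.
\end{prop}

\begin{proof}
Perform flops until $L^{-1}$ is semiample. By the remark, a general point of $F$ lies in one of the flopping loci. Stop at the first such step. We obtain a contraction $\bar\pi\colon Y\to\bar Y$ whose exceptional locus contains the source $F$.

Over $X\setminus\{0\}$ all points of $\bar Y$ are Mukai points. So the other points form a union of leaves lying over $0$. These leaves are points, because $Z$ is isotropic. If $\bar\pi(F)$ has positive dimension, a general point of it is therefore a Mukai point.

Otherwise $\bar\pi(F)$ is a point which attracts the general orbit. An invariant affine neighbourhood $X_1$ of it is then a cone. All its nonzero points are Mukai points, with $e\ge k$ at the singular ones, so $X_1$ satisfies \eqref{bound}. The Picard group of $\bar\pi^{-1}(X_1)$ is a quotient of $\Pic Y/\Pic\bar Y$, so it has rank one. By section 4, the vertex of $X_1$ is a Mukai point.
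\end{proof}

Near $P\cong\PP^e$, the exceptional locus of $\bar\pi$ is a $\PP^e$--bundle $E\to B$ of codimension $e\ge k$. Let $M$ be the pull-back of a very ample line bundle on $\bar Y$. It is not torsion, since $\bar Y\ne X$. Perform flops until $M^{-1}$ is semiample. By the remark, some flopping locus meets $P$.

Consider the first such flop $Y^-\dashrightarrow Y^+$, with flopping locus $E^-\subset Y^-$ and flopped locus $E^+\subset Y^+$. The neighbourhood of $P$ is unchanged in $Y^-$. The bundle $M$ is positive on the flopping curves, and all its sections vanish on $E^+$. Let $E'$ be a component of $E^-$ meeting $P$, of codimension $e'\ge k$.

\begin{lem}\label{meet}
Every fibre $P'$ of $E\to B$ satisfies $\dim(P'\cap E^-)\le s$. The fibres meeting $E'$ lie over $0\in X$, and their union has dimension $n$.
\end{lem}

\begin{proof}
As $M|_{P'}$ is trivial, the flopping contraction is finite on $P'$. Its fibres in $E'$ have dimension at least $e'$ by Lemma \ref{ran}(2). Those meeting $P'$ lie in one fibre of $Y^-\to X$, which has dimension at most $n$. Hence
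$$\dim(P'\cap E')\le n-e'\le s .$$
The same argument applies to the other components of $E^-$.

Since $\dim(E\cap E')\ge2n-e-e'$, the image of $E\cap E'$ in $B$ has dimension at least $n-e$. Over a point of $X\setminus\{0\}$ all curves in the fibre are numerically proportional, so $E\cap E'$ lies over $0$. The last assertion follows.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{key}]
Let $z$ be a general point of an $n$--dimensional component of the union in Lemma \ref{meet}, and let $P'$ be the fibre through $z$. Then $z\notin E^-$, so we may regard $z$ as a point of $Y^+$. Near $z$, the fibre of $Y^+$ over $0$ is a union of fibres of $E$ over a base of dimension $n-e\le s$.

Take a component of the family of rational curves of minimal degree through $z$ in $Y^+$, and let $\Sigma$ be the variety it sweeps out. By Lemma \ref{ran}(2), $\dim\Sigma\ge k$. Hence by \eqref{ks},
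$$\dim_z(\Sigma\cap P')\ge k-s\ge s+2 .$$
Since $\dim(P'\cap E^-)\le s$, a general linear section gives a complete curve in $\Sigma\cap(P'\setminus E^-)$. On this curve $M$ has degree zero. All curves in $\Sigma$ are numerically proportional, so $M\cdot C=0$ for the members $C$ of our family.

Some section of $M$ is nonzero at $z$, and hence nowhere zero on $C$. Thus $C$ misses $E^+$, and the sections of $M$ have constant ratios along $C$. Near $P$ these sections define $\bar\pi$. Therefore $C\subset P'\setminus E^-$. In particular, the degree of $C$ is at least that of a general line of $P'$ through $z$, which also misses $E^-$.

Now specialize this general line to a line through $z$ that meets $E^-$. The strict transform $\ell^+\subset Y^+$ of the special line passes through $z$ and meets $E^+$. So $M\cdot\ell^+>0$. The limit cycle in $Y^+$ of the general lines has $M$--degree zero, so it has components other than $\ell^+$. Hence $\ell^+$ has smaller degree than a general line, and so smaller degree than $C$. This contradicts the minimality of $C$.

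Thus $\Pic Y$ has rank one, and Theorem \ref{key} follows from section 4.
\end{proof}

\begin{rem}
For $X_{a,a,a}$ in Example \ref{theta} we have $k=2s+1$ and Picard number two. So the estimate for $\dim(\Sigma\cap P')$ above leaves no room.
\end{rem}

\end{document}
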